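\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\Cone}{Cone}

\title[Cone structure of Laplacian embeddings]{A short proof of the orthogonal cone structure of Laplacian embeddings}
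\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Garc\'ia Trillos, Hoffmann and Hosseini that the Laplacian embedding of a well-separated mixture model concentrates on cones around orthogonal vectors. The proof uses the Poincar\'e inequality of each component, one polar decomposition, and one choice of test functions in the min-max formula. It needs fewer hypotheses than the original, and the mass left outside the cones is linear in the ratio of coupling to indivisibility, where the original has a square root. The same argument, applied to interpolated eigenvectors, proves their companion theorem for graph Laplacians without any result on eigenvector convergence or optimal transport.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to explain, with as little machinery as possible, why the embedding used in \emph{spectral clustering} separates the components of a mixture model. Given points $\x_1,\dots,\x_n$ drawn from a measure $\nu$ on a manifold $\M$, one joins nearby points by weighted edges and uses the first $N$ eigenvectors of the graph Laplacian as coordinates. This gives a map $F_n$ from the data to $\R^N$. Its continuum counterpart $F:\M\to\R^N$ is built from the eigenfunctions of a weighted Laplacian.

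If $\nu$ consists of $N$ disconnected pieces, then $F$ sends the pieces to $N$ orthogonal vectors. Garc\'ia Trillos, Hoffmann and Hosseini \cite{GHH} proved that this picture persists, approximately, for a mixture of $N$ overlapping components. Their hypotheses involve three parameters of the mixture: the overlapping $\S$, the coupling $\C$ and the indivisibility $\Theta$. Their conclusion is that most of the embedded mass lies in $N$ narrow cones with orthogonal axes. We reprove their two main results, Theorems 2.5 and 2.11, in stronger form. Statement numbers from \cite{GHH} refer to the arXiv version of January 2019.

\subsection{Overview of main results}

Let $w_1,\dots,w_N$ be the weights of the mixture. Let $X$ be a sample from it, and let $K$ be the label of the component that produced $X$.

\begin{theorem}[Informal]
For a suitable orthonormal basis $e_1,\dots,e_N$ of $\R^N$, the mean square distance from $F(X)$ to $e_K/\sqrt{w_K}$ is at most $8(N-1)\C/((1-\S)\Theta)$. In particular, $F_\sharp\nu$ has an orthogonal cone structure.
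\end{theorem}

The proof has three steps. The posterior probabilities of the labels are test functions showing that $F$ has small Dirichlet energy. A map with orthonormal coordinates and small energy is close to $e_K/\sqrt{w_K}$ for some basis. Markov's inequality then gives the cones.

In \cite{GHH}, $F$ is instead compared with the square roots of the posterior probabilities. These functions are only approximately orthogonal, and they need a cone theorem of their own. That route also requires a lower bound on the $(N+1)$-st eigenvalue, a perturbation lemma for nearly orthogonal vectors, and the stability of cones in the Wasserstein distance. We need none of these, because the coordinates of $e_K/\sqrt{w_K}$ are \emph{exactly} orthonormal random variables.

Our second step does not require the coordinates of the map to be eigenfunctions. It therefore applies directly to an interpolation of $F_n$.

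\begin{theorem}[Informal]
If the connectivity length $\veps$ is small and $n\veps^m/\log n$ is large, where $m=\dim\M$, then with high probability the embedded data have the same cone structure as $F_\sharp\nu$, with the bound on the exceptional mass doubled.
\end{theorem}

\subsection{Related work}

Orthogonal cone structures were introduced by Schiebinger, Wainwright and Yu \cite{SWY}, who worked with a fixed kernel. The formulation used here is that of \cite{GHH}, which contains the only earlier proof of these two theorems that we know.

The ideas closest to ours come from the study of graphs partitioned into disjoint clusters. The structure theorem of Peng, Sun and Zanetti \cite{PSZ} compares eigenvectors with normalized cluster indicators. It was sharpened in \cite{MS} and in \cite{Miz}, where the comparison is made through an orthogonal matrix. Expansion inside each cluster is used in \cite{CPS,DPRS} to show that the eigenvectors are nearly constant on clusters, and in \cite[Lemmas 6 and 7]{GKLMS} to show that the cluster means are nearly orthogonal. Proposition \ref{prop:energy} below is a version of this argument for overlapping components.

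Summing the Poincar\'e inequalities of the components of a mixture is a device from \cite[Lemma 6.1]{GLR}; see also \cite[Lemma 9]{KLV}. The polar decomposition is the classical solution of the orthogonal Procrustes problem \cite{Sch}, and it also appears in the appendix of \cite{GHH}. Lemma \ref{lem:lambda} is a variant of \cite[Proposition 4.20]{GHH}, in which we square the test functions used there.

In the discrete part we use the interpolation kernel of Burago, Ivanov and Kurylev \cite{BIK}, which was adapted to random samples in \cite{GGHS}. Following Calder and Garc\'ia Trillos \cite{CGT}, we replace optimal transport by counting points in cells. We prove the estimates that we need from these constructions. The only outside results used are the min-max formula and, in the discrete part, Chernoff's bound and the $C^{1,\alpha}$ estimate for elliptic equations.

\subsection{Outline}

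Section \ref{sec:setup} states our results, with the theorems of \cite{GHH} as corollaries. Section \ref{sec:discussion} compares the bounds. The continuum theorem is proved in Sections \ref{sec:energy} and \ref{sec:proof1}, and the discrete theorem in Sections \ref{sec:interp} and \ref{sec:proof2}.

\section{Setup and main results}\label{sec:setup}

Let $\M\subset\R^d$ be a smooth connected $m$-dimensional manifold, either compact without boundary or equal to $\R^d$, with volume element $dx$. Fix $N\ge2$, probability densities $\rho_1,\dots,\rho_N\in C^1(\M)$, and positive weights $w_1,\dots,w_N$ with sum one. Write $w_{\max}$ and $w_{\min}$ for the largest and smallest weights, and set
\[
\rho:=\sum_{k=1}^N w_k\rho_k,\qquad d\nu:=\rho\,dx .
\]
Throughout, $(X,K)$ is a random pair such that $\Prob(K=k)=w_k$ and, given $K=k$, the point $X$ has density $\rho_k$. Thus $X$ has law $\nu$.

Let $H^1(\rho)$ be the space of functions in $L^2(\nu)$ whose weak gradient is in $L^2(\nu)$. Let $\Delta_\rho u=-\rho^{-1}\divergence(\rho\nabla u)$ be the self-adjoint operator associated with the form $\int|\nabla u|^2d\nu$ on $H^1(\rho)$.

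\begin{assumption}\label{ass:cont}
The density $\rho$ is positive, and $\Delta_\rho$ has discrete spectrum $0=\lambda_1\le\lambda_2\le\cdots$, with eigenfunctions $u_1,u_2,\dots$ forming an orthonormal basis of $L^2(\nu)$.
\end{assumption}

\subsection{Well-separated mixture models}

The \emph{overlapping}, \emph{coupling} and \emph{indivisibility} parameters of \cite{GHH} are
\begin{gather*}
\S:=\max_{i\ne j}\int_\M\frac{\rho_i\rho_j}{\rho}\,dx,\qquad
\C:=\max_k\frac14\int_{\{\rho_k>0\}}\Big|\nabla\log\frac{\rho_k}{\rho}\Big|^2\rho_k\,dx,\\
\Theta:=\min_k\ \inf\Big\{\int_\M|\nabla u|^2\rho_k\,dx\ :\ \int_\M u\rho_k\,dx=0,\ \int_\M u^2\rho_k\,dx=1\Big\}.
\end{gather*}
The model is called well separated when $\S$ and $\C/\Theta$ are small. Our bounds involve only one combination of the three. When $\S<1$, $\C<\infty$ and $\Theta>0$, we set
\[
\kappa:=\frac{\C}{(1-\S)\,\Theta}.
\]

\subsection{Geometric structure of Laplacian embeddings}

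\subsubsection{The continuum setting}

The Laplacian embedding is the map $F:=(u_1,\dots,u_N):\M\to\R^N$. For a unit vector $e\in\R^N$, let
\[
\Cone(e,\sigma,r):=\{z\in\R^N:\ z\cdot e>|z|\cos\sigma,\ |z|>r\}.
\]

\begin{definition}
Let $\sigma\in(0,\pi/4)$, $\delta\ge0$ and $r>0$. A probability measure on $\R^N$ has an \emph{orthogonal cone structure} with parameters $(\sigma,\delta,r)$ if it gives mass at least $1-\delta$ to $\bigcup_k\Cone(e_k,\sigma,r)$ for some orthonormal basis $e_1,\dots,e_N$.
\end{definition}

This property is preserved when $\sigma$ or $\delta$ increases, and it is vacuous for $\delta\ge1$. We write $r_s:=(1-\sin s)/\sqrt{w_{\max}}$.

\begin{theorem}\label{thm:cont}
Let Assumption \ref{ass:cont} hold, and let $\S<1$, $\C<\infty$, $\Theta>0$. There is an orthonormal basis $e_1,\dots,e_N$ of $\R^N$ such that
\begin{equation}\label{eq:main}
\E\Big|F(X)-\frac{e_K}{\sqrt{w_K}}\Big|^2\le 8(N-1)\kappa .
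\end{equation}
For every $s\in(0,\pi/4)$, the measure $F_\sharp\nu$ has an orthogonal cone structure with parameters
\[
\Big(s,\ \frac{8(N-1)w_{\max}\,\kappa}{\sin^2s},\ r_s\Big).
\]
\end{theorem}

To state the result of \cite{GHH}, fix $\sigma\in(0,\pi/4)$ and define
\begin{gather*}
\delta^*:=\frac{w_{\max}\cos^2(\sigma)N^2\S}{w_{\min}(1-\cos^2\sigma)},\qquad
\tau:=4\Bigg(\sqrt{\frac{\Theta(1-N\S)}{\C}}-\frac{\sqrt{N\S}}{1-\S}\Bigg)^{-1}+\sqrt\S,\\
A:=N\Big(\frac{\tau-\sqrt\S}{2}\Big)^2+4N^{3/2}\Big(\frac1{\sqrt{1-N\tau}}-1\Big).
\end{gather*}

\begin{corollary}[{\cite[Theorem 2.5]{GHH}}]\label{cor:cont}
Let Assumption \ref{ass:cont} hold, and suppose that $\delta^*<1$ and $\sqrt\S<\tau<1/N$. If $s,t>0$ satisfy
\begin{equation}\label{eq:st}
\frac{t^2\sin^2s}{Nw_{\max}}\ge A,\qquad \sigma+s<\frac\pi4,
\end{equation}
then $F_\sharp\nu$ has an orthogonal cone structure with parameters $(\sigma+s,\delta+t^2,r_s)$ for every $\delta\in[\delta^*,1)$.
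\end{corollary}

\subsubsection{The discrete setting}

Let $\M_n=\{\x_1,\dots,\x_n\}$, with $n\ge N$, consist of independent samples from $\nu$, and let $\nu_n$ be their empirical measure. Let $\eta:[0,\infty)\to[0,\infty)$ be non-increasing, Lipschitz and compactly supported, with $\int_{\R^m}\eta(|z|)\,dz=1$. For $\veps>0$ put
\begin{gather*}
\eta_\veps(r):=\veps^{-m}\eta(r/\veps),\qquad
d_\veps(y):=\sum_{j}\eta_\veps(|y-\x_j|),\qquad
\alpha_\eta:=\int_0^\infty\eta(r)r^{m+1}dr,\\
(\W_n)_{ij}:=\frac{2\eta_\veps(|\x_i-\x_j|)}{\alpha_\eta\veps^2\sqrt{d_\veps(\x_i)\,d_\veps(\x_j)}} .
\end{gather*}
The kernelized graph Laplacian is $\Delta_n:=\D_n-\W_n$, where $\D_n$ is the diagonal matrix of row sums of $\W_n$. Let $u_{n,1},\dots,u_{n,N}$ be eigenvectors for its $N$ smallest eigenvalues, orthonormal in $L^2(\nu_n)$, and let $F_n:=(u_{n,1},\dots,u_{n,N})$.

\begin{assumption}\label{ass:disc}
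The manifold $\M$ is compact, $0<\rho^-\le\rho\le\rho^+$, and $\rho$ has Lipschitz constant at most $C_{Lip}$.
\end{assumption}

This implies Assumption \ref{ass:cont}. We call a constant \emph{structural} if it depends only on $\M$, $\rho^\pm$, $C_{Lip}$, $\eta$ and $N$.

\begin{theorem}\label{thm:disc}
Let Assumption \ref{ass:disc} hold, and let $\S<1$, $\C<\infty$, $\Theta>0$. There are structural constants $\veps_0,c_0,C_0>0$ with the following property. If $\veps\le\veps_0$, then with probability at least $1-C_0\veps^{-m}e^{-c_0n\veps^m}$, for every $s\in(0,\pi/4)$ the measure $F_{n\sharp}\nu_n$ has an orthogonal cone structure with parameters
\[
\Big(s,\ \frac{16(N-1)w_{\max}\,\kappa}{\sin^2s},\ r_s\Big).
\]
\end{theorem}

The corresponding result in \cite{GHH} concerns $m\ge2$. Put $p_2=3/4$ and $p_m=1/m$ for $m\ge3$. Given a constant $c_\M$, define
\begin{gather*}
h:=\veps+\frac{(\log n)^{p_m}}{\veps n^{1/m}},\qquad L:=\frac{N\C}{1-N\sqrt\S},\\
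\Lambda:=\Big(\sqrt{\Theta(1-N\S)}-\frac{\sqrt{\C N\S}}{1-\S}\Big)^2,\qquad
\phi:=\frac{c_\M\,L\,h}{\Lambda-L}.
\end{gather*}

\begin{corollary}[{\cite[Theorem 2.11]{GHH}}]\label{cor:disc}
Let $\beta>1$, let $m\ge2$, and let Assumption \ref{ass:disc} hold. There is $c_\M>0$, depending only on $\beta$ and on $\M,\rho^\pm,C_{Lip},\eta,N$, with the following property. Suppose that $\delta^*<1$, $\sqrt\S<\tau<1/N$ and $\Lambda>L$, and that $s,t>0$ satisfy
\begin{equation}\label{eq:st2}
\frac{t\sin s}{\sqrt{Nw_{\max}}}\ge\sqrt A+\sqrt{N\phi},\qquad \sigma+s<\frac\pi4 .
\end{equation}
Then, with probability at least $1-n^{-\beta}$, the measure $F_{n\sharp}\nu_n$ has an orthogonal cone structure with parameters $(\sigma+s,\delta+t^2,r_s)$ for every $\delta\in[\delta^*,1)$.
\end{corollary}

The statement in \cite{GHH} also assumes that $h$ is small compared with $\lambda_{N+1}-\lambda_N$. We do not need this. The dependence of $c_\M$ on $\beta$ is discussed in Section \ref{sec:beta}.

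\section{Discussion}\label{sec:discussion}

\subsection{The role of the three parameters}

Condition \eqref{eq:st} forces $A$ to be small, and $A\ge2N^{5/2}\tau\ge2N^{5/2}(4\sqrt\kappa+\sqrt\S)$. At a fixed angle, the exceptional mass in Corollary \ref{cor:cont} is therefore at best of order $\sqrt\kappa+\sqrt\S$. In Theorem \ref{thm:cont} it is of order $\kappa$, and $w_{\min}$ plays no role. The next example shows that there is little room to improve \eqref{eq:main}.

\begin{example}[Two Gaussians]
Let $\rho_1,\rho_2$ be Gaussian densities on $\R$ with unit variance and means $0$ and $\gamma>0$, and let $w_1=w_2=1/2$. Then $\Theta=1$, $\C=\gamma^2\S/16$ and $\S\le\int\sqrt{\rho_1\rho_2}=e^{-\gamma^2/8}$. The right side of \eqref{eq:main} equals $\gamma^2\S/(2(1-\S))$. On the other hand, $Y=e_K/\sqrt{w_K}$ satisfies $\E|Y-\E[Y\mid X]|^2=\S$, so no function of $X$ has mean square error below $\S$. For large $\gamma$, the bound \eqref{eq:main} is thus optimal up to a factor $O(\log(1/\S))$.
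\end{example}

\subsection{The constant in the discrete theorem}\label{sec:beta}

The statement of \cite[Theorem 2.11]{GHH} does not list $\beta$ among the quantities on which $c_\M$ depends. Its proof, however, takes $c_\M$ proportional to the constant of \cite[Proposition 4.14]{GHH}, which does depend on $\beta$. For $m=2$ we show in Section \ref{sec:proof2} that the dependence can be removed, with failure probability $C_\beta n^{-\beta}$ as in \cite{GHH}.

For $m\ge3$ it cannot be removed. Fix $c_\M$, and take any model and parameters satisfying the hypotheses of Corollary \ref{cor:cont} with $\Lambda>L$, $\delta+t^2<1$ and strict inequalities in \eqref{eq:st}. Let $\veps=B(\log n/n)^{1/m}$, with $B$ so large that \eqref{eq:st2} and the smallness condition of \cite{GHH} hold for all large $n$. For large $n$, the points $\x_1,\dots,\x_N$ are isolated in the graph with probability at least $\frac12(1-C\veps^m)^n\ge n^{-C'B^m}$, where $C,C'$ are structural. Their normalized indicators are then an admissible choice of eigenvectors, for which $F_n$ vanishes at $n-N$ points. So the failure probability is not $O(n^{-\beta})$ when $\beta>C'B^m$.

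\section{Proofs of main results}\label{sec:proofs}

\subsection{Maps of small energy and orthogonal cones}\label{sec:energy}

For a vector-valued map $G=(g_1,\dots,g_N)$ we write $|\nabla G|^2=\sum_j|\nabla g_j|^2$.

\begin{proposition}\label{prop:energy}
Suppose that the coordinates of $G:\M\to\R^N$ belong to $H^1(\rho)$ and are orthonormal in $L^2(\nu)$. There is an orthonormal basis $e_1,\dots,e_N$ of $\R^N$ such that
\[
\E\Big|G(X)-\frac{e_K}{\sqrt{w_K}}\Big|^2\le\frac2\Theta\int_\M|\nabla G|^2d\nu .
\]
\end{proposition}

\begin{proof}
Let $\bar G_k:=\int G\rho_k\,dx$, and let $B$ be the $N\times N$ matrix with columns $\sqrt{w_k}\,\bar G_k$. Take a polar decomposition $B=UP$, with $U$ orthogonal and $P$ symmetric positive semidefinite. Let $e_k$ be the columns of $U$.

For a unit vector $\xi$, Jensen's inequality gives
\[
|B^{T}\xi|^2=\sum_kw_k(\xi\cdot\bar G_k)^2\le\int(\xi\cdot G)^2d\nu=1 .
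\]
So the eigenvalues of $P$ lie in $[0,1]$, and $\tr P\ge\tr P^2=\sum_kw_k|\bar G_k|^2$. Both $G(X)$ and $e_K/\sqrt{w_K}$ have mean square $N$, and their expected inner product is $\sum_k\sqrt{w_k}\,e_k\cdot\bar G_k=\tr(U^TB)=\tr P$. Hence
\begin{align*}
\E\Big|G(X)-\frac{e_K}{\sqrt{w_K}}\Big|^2=2(N-\tr P)
&\le2\Big(N-\sum_kw_k|\bar G_k|^2\Big)\\
&=2\sum_kw_k\int|G-\bar G_k|^2\rho_k\,dx .
\end{align*}
By the definition of $\Theta$, the last integral is at most $\Theta^{-1}\int|\nabla G|^2\rho_k\,dx$. Since $\sum_kw_k\rho_k=\rho$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:markov}
Let $Z$ be a random vector in $\R^N$ defined jointly with $K$, let $e_1,\dots,e_N$ be unit vectors, and let $s\in(0,\pi/4)$. Then
\[
\Prob\big(Z\notin\Cone(e_K,s,r_s)\big)\le\frac{w_{\max}}{\sin^2s}\,\E\Big|Z-\frac{e_K}{\sqrt{w_K}}\Big|^2 .
\]
\end{lemma}

\begin{proof}
If $|z-y|<|y|\sin s$, then $z$ makes an angle less than $s$ with $y$, and $|z|>(1-\sin s)|y|$. Taking $y=e_k/\sqrt{w_k}$, we see that $\Cone(e_k,s,r_s)$ contains the open ball of radius $\sin s/\sqrt{w_{\max}}$ about $y$. Now apply Markov's inequality.
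\end{proof}

\subsection{Proof of Theorem \ref{thm:cont}}\label{sec:proof1}

It remains to bound the energy of $F$.

\begin{lemma}\label{lem:lambda}
If $\S<1$ and $\C<\infty$, then $\lambda_N\le4\C/(1-\S)$.
\end{lemma}

\begin{proof}
The $C^1$ functions $\chi_k:=w_k\rho_k/\rho$ are nonnegative and sum to one. For $a\in\R^N$, put $f:=\sum_ka_k\chi_k$ and $\|a\|_w^2:=\sum_kw_ka_k^2$. Integrating the identity $\sum_ka_k^2\chi_k-f^2=\sum_{i<j}\chi_i\chi_j(a_i-a_j)^2$ gives
\[
\|a\|_w^2-\int f^2d\nu\le\S\sum_{i<j}w_iw_j(a_i-a_j)^2\le\S\|a\|_w^2 .
\]
Thus $\int f^2d\nu\ge(1-\S)\|a\|_w^2$. In particular, the $\chi_k$ are linearly independent.

Next, $\nabla\chi_k$ vanishes wherever $\chi_k$ does, since such points are minima. So $\nabla f=\sum_k\chi_k\,a_k\nabla\log\chi_k$, where we omit the terms with $\chi_k=0$. By Jensen's inequality,
\[
\int|\nabla f|^2d\nu\le\sum_ka_k^2\int_{\{\chi_k>0\}}|\nabla\log\chi_k|^2\chi_k\,d\nu\le4\C\|a\|_w^2 .
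\]
Apply the min-max formula to the span of $\chi_1,\dots,\chi_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
We have $\int|\nabla F|^2d\nu=\lambda_2+\dots+\lambda_N\le(N-1)\lambda_N$. Proposition \ref{prop:energy} and Lemma \ref{lem:lambda} give \eqref{eq:main}. Lemma \ref{lem:markov} with $Z=F(X)$ gives the cones.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cont}]
The hypotheses imply $\S<N^{-2}$, $\C<\infty$ and $\Theta>0$. Since $\tau>\sqrt\S$, the bracket in the definition of $\tau$ is positive. It is also at most $\kappa^{-1/2}$, so $\tau-\sqrt\S\ge4\sqrt\kappa$ and $A\ge4N\kappa$. By \eqref{eq:st} and $N^2\ge4(N-1)$,
\begin{equation}\label{eq:t}
t^2\ge\frac{4N^2w_{\max}\,\kappa}{\sin^2s}\ge\frac{16(N-1)w_{\max}\,\kappa}{\sin^2s}.
\end{equation}
Theorem \ref{thm:cont} now gives a cone structure with parameters $(s,t^2,r_s)$, and hence with parameters $(\sigma+s,\delta+t^2,r_s)$.
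\end{proof}

This completes the proof of the continuum theorem.

\subsection{From discrete to continuum: interpolating the eigenvectors}\label{sec:interp}

From now on Assumption \ref{ass:disc} is in force. The letter $C$ and the symbol $O(\cdot)$ involve only structural constants. We fix a small $\theta>0$, to be chosen in Section \ref{sec:proof2}, and assume that $\veps\le\theta^2$. Let $\eta$ be supported in $[0,R]$, and put $\sigma_\eta:=\int_{\R^m}\eta(|z|)z_1^2\,dz$.

Comparing Rayleigh quotients with those of the unweighted Laplacian on $\M$ shows that $\lambda_2\ge1/C$ and $\lambda_{N+1}\le C$. Some nonzero $u$ in the span of $u_1,\dots,u_{N+1}$ has mean zero under every $\rho_k$. For this function, $\Theta\int u^2d\nu\le\int|\nabla u|^2d\nu\le\lambda_{N+1}\int u^2d\nu$. Hence
\begin{equation}\label{eq:apriori}
1/C\le\lambda_N\le C,\qquad\Theta\le C .
\end{equation}

Randomness enters only through the following lemma.

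\begin{lemma}\label{lem:cells}
With probability at least $1-C(\theta\veps)^{-m}\exp(-\theta^{m+2}n\veps^m/C)$, there is a measurable map $T:\M\to\M_n$ such that
\begin{equation}\label{eq:T}
|T(x)-x|\le\theta\veps\quad\text{for all }x,\qquad(1-\theta)T_\sharp\nu\le\nu_n\le(1+\theta)T_\sharp\nu .
\end{equation}
\end{lemma}

\begin{proof}
Partition $\M$ into the Voronoi cells of a maximal $\theta\veps/2$-separated subset. Each cell $V$ has diameter at most $\theta\veps$, and it contains all points of $\M$ at distance less than $\theta\veps/4$ from its center. So $\nu(V)\ge(\theta\veps)^m/C$, and there are at most $C(\theta\veps)^{-m}$ cells. Chernoff's bound states that
\[
\Prob\big(|\nu_n(V)-\nu(V)|>\theta\nu(V)\big)\le2e^{-\theta^2n\nu(V)/3}.
\]
With the stated probability, none of these events occurs. In that case, split each $V$ into pieces of equal $\nu$-measure, one for each data point in $V$, and let $T$ send each piece to its data point. On $V$, the ratio of $\nu_n$ to $T_\sharp\nu$ is $\nu_n(V)/\nu(V)$.
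\end{proof}

For the rest of this subsection we assume \eqref{eq:T}. Let $g:\R^d\to\R$ have Lipschitz constant $O(1)$ and vanish outside the ball of radius $R$. Then, for all $x\in\M$,
\begin{equation}\label{eq:avg}
\frac1{n\veps^m\rho(x)}\sum_jg\Big(\frac{\x_j-x}{\veps}\Big)=\int_{\mathcal T_x\M}g(z)\,dz+O(\theta),
\end{equation}
where $\mathcal T_x\M\subset\R^d$ is the tangent space. To see this, write the left side as an integral against $\nu_n$. Replace $\nu_n$ by $T_\sharp\nu$, then $T(y)$ by $y$, and then $\rho(y)$ by $\rho(x)$. Each step costs $O(\theta)$, because only points $y$ with $|y-x|\le(R+1)\veps$ contribute, and these have volume $O(\veps^m)$. We are left with $\veps^{-m}\int_\M g((y-x)/\veps)\,dy$. Near $x$, the manifold is a graph $y=x+v+O(|v|^2)$ over $v\in\mathcal T_x\M$, with volume element $(1+O(|v|))\,dv$. Substituting $v=\veps z$ gives \eqref{eq:avg}.

For $f:\M_n\to\R$, define the energy density
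\[
\Gamma f(\x_i):=\frac{\alpha_\eta}{2\sigma_\eta}\sum_j(\W_n)_{ij}\big(f(\x_j)-f(\x_i)\big)^2 .
\]
Then $\int\Gamma f\,d\nu_n=(\alpha_\eta/\sigma_\eta)\langle\Delta_nf,f\rangle_{L^2(\nu_n)}$, so the $u_{n,j}$ are the first eigenvectors of this quadratic form. By \eqref{eq:avg}, $d_\veps(\x_i)=(1+O(\theta))\,n\rho(\x_i)$. Since $\rho$ is Lipschitz, it follows that
\begin{equation}\label{eq:Gamma}
\Gamma f(\x_i)=\frac{1+O(\theta)}{\sigma_\eta n\veps^{m+2}\rho(\x_i)}\sum_j\eta\Big(\frac{|\x_j-\x_i|}{\veps}\Big)\big(f(\x_j)-f(\x_i)\big)^2 .
\end{equation}

\begin{lemma}\label{lem:upper}
We have $\sum_{j=1}^N\int\Gamma u_{n,j}\,d\nu_n\le(N-1)\lambda_N+O(\theta)$.
\end{lemma}

\begin{proof}
We use the following standard estimate \cite[Sections 8.6 and 8.11]{GT}. A weak solution of a homogeneous, uniformly elliptic linear equation in divergence form, with Lipschitz coefficients, has its interior $C^{1,1/2}$ norm bounded by a constant times its $L^2$ norm. The constant depends only on the domains, the ellipticity and the Lipschitz norms of the coefficients. Apply this to $\divergence(\rho\nabla u_j)+\lambda_j\rho u_j=0$ in a finite atlas. By \eqref{eq:apriori}, every $f$ in the span of $u_1,\dots,u_N$ with $\int f^2d\nu=1$ satisfies $\|f\|_{C^{1,1/2}}\le C$.

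Since $\sqrt\veps\le\theta$, for such $f$ and for $|\x_j-\x_i|\le R\veps$ we have
\[
\frac{f(\x_j)-f(\x_i)}{\veps}=\nabla f(\x_i)\cdot\frac{\x_j-\x_i}{\veps}+O(\theta).
\]
Insert this in \eqref{eq:Gamma}, and use \eqref{eq:avg} with $g(z)=\eta(|z|)(\nabla f(\x_i)\cdot z)^2$ and with $g(z)=\eta(|z|)$. The result is $\Gamma f(\x_i)=|\nabla f(\x_i)|^2+O(\theta)$. By \eqref{eq:T} and the H\"older continuity of $f$ and $\nabla f$,
\[
\int\Gamma f\,d\nu_n=\int|\nabla f|^2d\nu+O(\theta)\le\lambda_N+O(\theta),\qquad\int f^2d\nu_n=1+O(\theta).
\]
In particular, the restrictions of $u_1,\dots,u_N$ to $\M_n$ are linearly independent. The min-max formula gives $\int\Gamma u_{n,j}\,d\nu_n\le\lambda_N+O(\theta)$ for $j\le N$. The term with $j=1$ vanishes, because $\Delta_n$ annihilates constants.
\end{proof}

\begin{lemma}\label{lem:interp}
For every $f:\M_n\to\R$ there is $\I f\in C^1(\M)$ such that, at every point of $\M$,
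\[
|\I f-f\circ T|^2\le C\veps^2\,(\Gamma f)\circ T,\qquad|\nabla\I f|^2\le(1+C\theta)\,(\Gamma f)\circ T .
\]
\end{lemma}

\begin{proof}
Let $\tilde\eta(r):=\eta(r+\theta)$ and $\psi(r):=\int_r^\infty\tilde\eta(q)\,q\,dq$. Then $0\le\psi\le R^2\tilde\eta$ and $\nabla_z\psi(|z|)=-\tilde\eta(|z|)z$. Integration by parts gives
\[
\int_{\R^m}\psi(|z|)\,dz=\int_{\R^m}\tilde\eta(|z|)z_1^2\,dz=\sigma_\eta+O(\theta).
\]
For $x\in\M$, write $z_j:=(\x_j-x)/\veps$, $\psi_j:=\psi(|z_j|)$, $\tilde\eta_j:=\tilde\eta(|z_j|)$ and $\omega:=(\sigma_\eta n\veps^m\rho(x))^{-1}$. For every unit vector $\xi\in\mathcal T_x\M$, \eqref{eq:avg} and symmetry give
\begin{equation}\label{eq:moments}
\begin{gathered}
\omega\sum_j\psi_j=1+O(\theta),\qquad
\omega\sum_j\tilde\eta_j\,\xi\cdot z_j=O(\theta),\\
\omega\sum_j\tilde\eta_j\,(\xi\cdot z_j)^2=1+O(\theta).
\end{gathered}
\end{equation}
We may therefore define the $C^1$ function $\I f(x):=\sum_j\psi_jf(\x_j)\big/\sum_j\psi_j$.

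Fix $x$, and put $b_j:=f(\x_j)-f(T(x))$ and $b:=\I f(x)-f(T(x))$. Since $|\x_j-T(x)|/\veps\le|z_j|+\theta$ and $\eta$ is non-increasing, we have $\tilde\eta_j\le\eta(|\x_j-T(x)|/\veps)$. So \eqref{eq:Gamma} yields
\begin{equation}\label{eq:b}
\omega\sum_j\tilde\eta_jb_j^2\le(1+C\theta)\,\veps^2\,\Gamma f(T(x)).
\end{equation}
By Jensen's inequality, $b^2\le\sum_j\psi_jb_j^2/\sum_j\psi_j\le C\veps^2\,\Gamma f(T(x))$. This is the first claim.

For the second, the quotient rule gives
\[
\xi\cdot\nabla\I f(x)=\frac{\omega\sum_j\tilde\eta_j(\xi\cdot z_j)\,b_j-b\,\omega\sum_j\tilde\eta_j\,\xi\cdot z_j}{\veps\,\omega\sum_j\psi_j}.
\]
By Cauchy--Schwarz, \eqref{eq:moments} and \eqref{eq:b}, the first term of the numerator is at most $(1+C\theta)\veps\sqrt{\Gamma f(T(x))}$ in absolute value. By \eqref{eq:moments} and the bound on $b$, the second is at most $C\theta\veps\sqrt{\Gamma f(T(x))}$. The denominator is $(1+O(\theta))\veps$. Take the supremum over $\xi$.
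\end{proof}

\subsection{Proof of Theorem \ref{thm:disc}}\label{sec:proof2}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Work on the event of Lemma \ref{lem:cells}, with the sample fixed and $(X,K)$ independent of it. Let $G_0:=(\I u_{n,1},\dots,\I u_{n,N})$. Integrating the bounds of Lemma \ref{lem:interp}, and using \eqref{eq:T} and Lemma \ref{lem:upper}, we get
\[
\|G_0-F_n\circ T\|_{L^2(\nu)}=O(\theta),\qquad\int|\nabla G_0|^2d\nu\le(N-1)\lambda_N+O(\theta).
\]
By \eqref{eq:T}, the coordinates of $F_n\circ T$ have Gram matrix $\mathrm{Id}+O(\theta)$ in $L^2(\nu)$. The same is then true of the Gram matrix $\Sigma$ of $G_0$. So $G:=\Sigma^{-1/2}G_0$ has orthonormal coordinates and satisfies the same two estimates as $G_0$. Proposition \ref{prop:energy} and the triangle inequality give an orthonormal basis with
\begin{align*}
\Big(\E\Big|F_n(T(X))-\frac{e_K}{\sqrt{w_K}}\Big|^2\Big)^{1/2}
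&\le\Big(\frac{2(N-1)\lambda_N+C\theta}{\Theta}\Big)^{1/2}+C\theta\\
&\le(1+C_1\theta)\sqrt{8(N-1)\kappa}.
\end{align*}
The last step uses \eqref{eq:apriori} to make the errors multiplicative, and then Lemma \ref{lem:lambda}. The constant $C_1$ is structural.

Now apply Lemma \ref{lem:markov} to $Z=F_n(T(X))$, and recall that $\nu_n\le(1+\theta)T_\sharp\nu$. The mass of $F_{n\sharp}\nu_n$ outside $\bigcup_k\Cone(e_k,s,r_s)$ is at most
\[
(1+\theta)(1+C_1\theta)^2\,\frac{8(N-1)w_{\max}\,\kappa}{\sin^2s}.
\]
Choose $\theta$ to be a structural constant, small enough for the estimates above and for $(1+\theta)(1+C_1\theta)^2\le2$. Set $\veps_0:=\theta^2$. Lemma \ref{lem:cells} gives the stated probability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:disc}]
Condition \eqref{eq:st2} implies \eqref{eq:st}, and hence \eqref{eq:t}. So the conclusion holds on the event of Theorem \ref{thm:disc}. We only need to check that $\veps\le\veps_0$ and that this event has probability at least $1-n^{-\beta}$.

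We may assume that $t<1$, since otherwise the claim is vacuous. Then \eqref{eq:st2} and $Nw_{\max}\ge1$ give $\phi<1$. We also have $L\ge\C/(1-\S)$ and $0<\Lambda-L\le\Theta$, so $\phi\ge c_\M\kappa h$. By Lemma \ref{lem:lambda} and \eqref{eq:apriori}, $\kappa\ge\lambda_N/(4\Theta)\ge1/C$. Therefore $h\le C/c_\M$, which gives
\[
\veps\le\frac C{c_\M},\qquad n\veps^m\ge\Big(\frac{c_\M}C\Big)^m(\log n)^{mp_m}.
\]
Since $(\log n)^{mp_m}\ge\frac12\log n$ for $n\ge2$, we can take $c_\M$ so large that
\[
\veps\le\veps_0,\qquad n\veps^m\ge C_0,\qquad c_0n\veps^m\ge(\beta+1)\log n .
\]
The failure probability in Theorem \ref{thm:disc} is then at most $n\cdot n^{-\beta-1}=n^{-\beta}$.

When $m=2$ we have $mp_m=3/2$. A constant $c_\M$ independent of $\beta$ then already gives failure probability at most $ne^{-(\log n)^{3/2}}\le C_\beta n^{-\beta}$, with $C_\beta$ depending only on $\beta$.
\end{proof}

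\end{document}
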